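# The breakdown point of detection in spiked Wigner matrices and tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the detection of a rank-one spike in a Gaussian Wigner matrix, or a Gaussian tensor of even order, when an adversary who sees the data may add any perturbation of bounded Frobenius norm. We prove that the adversary's budget has a sharp threshold. The threshold is the limit of the Wasserstein distance between the spiked and null models, and we give a variational formula for it in terms of ground state energies of spin glasses. For matrices above the BBP transition, it is strictly larger than the budget tolerated by the largest eigenvalue. A polynomial-time test that tolerates more corruption of the spiked sample than the largest eigenvalue does would solve the negatively spiked Wishart problem in its conjecturally hard regime. We also show that Gaussian noise is the least favorable noise for this problem.

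## 1 Introduction

Spiked random matrices are a standard model for a weak low-rank signal hidden in noisy data. In the spiked Wigner model one observes
$$Y=\frac{\lambda}{n}xx^T+W, \tag{1.1}$$
where $W$ is an $n\times n$ GOE matrix, the spike $x$ has i.i.d. entries of unit variance, and $\lambda$ is the signal strength. The largest eigenvalue undergoes the BBP transition [1, 4]. It converges to $2+s(\lambda)$, where
$$s(\lambda)=\lambda+\lambda^{-1}-2\quad(\lambda>1),\qquad s(\lambda)=0\quad(\lambda\le1).$$
Principal component analysis (PCA) therefore detects the spike when $\lambda>1$. For the Rademacher prior, no test succeeds reliably when $\lambda<1$ [12, 25].

Suppose now that an adversary inspects the sample and adds a matrix of Frobenius norm at most $b$. The largest $b$ for which detection remains possible is the *breakdown point* of the problem. By Weyl's inequality, PCA survives if $b<s(\lambda)$. For the Rademacher prior, maximizing $\langle\sigma,Y\sigma\rangle$ over $\sigma\in\{\pm1\}^n$ survives if $b<\lambda-1.526\ldots$, which is better when $\lambda$ is large. On the other side, the adversary can erase the spike at cost $\lambda$. To our knowledge, the breakdown point itself has not been determined, nor shown to have a limit as $n\to\infty$.

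### 1.1 Contributions

We determine the breakdown point for every $\lambda$, every finitely supported centered prior, and every even tensor order.

- **(Sharp threshold)** There is a number $w(\lambda)$, given by the formula (2.2), such that detection is possible for budgets below $w(\lambda)$ and impossible above it. The Wasserstein distance between the two models converges to $w(\lambda)$.
- **(Polynomial time)** For matrices, $w(\lambda)>s(\lambda)$ for all $\lambda>1$. If the negatively spiked Wishart problem is hard as conjectured, then $s(\lambda)$ is the exact polynomial-time breakdown point for corruption of the spiked sample.
- **(Non-Gaussian noise)** For non-Gaussian Wigner noise, an entrywise transformation tolerates a budget strictly larger than $w(\lambda)$ whenever $w(\lambda)>0$.

See Theorems 2.5–2.7 for the precise statements.

The main difficulty is the impossibility result. It requires a coupling of the two models with the optimal cost, and we have no explicit candidate for this coupling. We work instead with the dual transport problem, whose solution is a priori an arbitrary function of order $n^2$ variables.

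We first show that the solution is convex, with its gradient in the convex hull of the possible spikes. We then approximate the gradient by a block matrix with boundedly many blocks. The approximation error cannot simply be dropped, because its correlation with the noise may be of order one. At a suitable scale, however, its contribution concentrates uniformly over all block partitions and cancels between the two hypotheses.

### 1.2 Applications

**Robust synchronization.** With the Rademacher prior, (1.1) is synchronization over $\mathbb Z/2$, where detection has no statistical–computational gap. Under the Wishart conjecture, our results show that corruption opens such a gap at every $\lambda>1$.

**Quiet planting.** Many hardness arguments use planted distributions that resemble the null distribution. Theorem 2.5 gives the least amount by which a spiked matrix must be changed to become a null sample.

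### 1.3 Related Works

Detection thresholds without corruption are studied in [12, 25] for matrices and in [18] for tensors. Entrywise transformations for non-Gaussian noise were introduced in [20] and analyzed in [25, 19].

Robustness has been studied most extensively for the stochastic block model. Monotone adversaries can move the threshold [22], and semidefinite programs tolerate some corruption [23]. A sufficiently small linear number of edge corruptions can be tolerated everywhere above the Kesten–Stigum threshold [3, 11, 21]. See [16] for recent work, and [17] for robust approximate message passing. These works concern other corruption models, and we know of no exact breakdown constant for a spiked model among them. Computational gaps caused by robustness are known in other problems [7]. The relation between adversarial testing and optimal transport is also known [5].

Our proof uses several existing ideas. Convexity of the transport potential is a form of Caffarelli's contraction theorem [8], whose connection with convex test functions was found in [14]. We follow the entropic proof in [13], and we also track the range of the gradient. Uniform concentration around approximate maximizers is an idea from the TAP approach to spin glasses [26, 10]. The existence of the energies in (2.2) follows the argument of Guerra and Toninelli [15]. Our reduction extends the one of Bandeira, Kunisky and Wein [2], who hide a vector in the top eigenspace of a GOE matrix.

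### 1.4 Organization of the Paper

Section 2 defines the model and states the results. Sections 3 and 4 outline the proofs for the sharp threshold and for the matrix case. Section 5 gives explicit bounds for the Rademacher prior, and Section 6 lists open questions. The detailed proofs are in Appendices A and B.

**Notational Remark 1.1.** We write $|\cdot|$ for the Euclidean (Frobenius) norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_\infty$ for the largest absolute entry. The Wasserstein distances for $|\cdot|$ are $\mathcal W_1$ and $\mathcal W_2$. An event holds w.h.p. if its probability tends to $1$, and $o_P(1)$ denotes a term that tends to $0$ in probability. The standard concentration and comparison inequalities that we use can be found in [6].

## 2 Main Result

### 2.1 Definition of the Model

Fix an even integer $p\ge2$ and $\lambda>0$. Let $\pi$ be a probability measure with mean $0$, variance $1$, and finite support $\mathcal X\subset[-K,K]$. Set $\Lambda=\lambda K^p$.

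**Definition 2.1 (Spiked model).** Let $Z$ be a standard Gaussian vector in the Euclidean space of symmetric tensors in $(\mathbb R^n)^{\otimes p}$, and let $W=\sqrt{2/n}\,Z$. Let $x$ have i.i.d. entries with law $\pi$, independent of $W$. Set
$$\theta_x=\lambda n^{-p/2}x^{\otimes p},\qquad Y=\theta_x+W.$$
We denote the laws of $Y$ and $W$ by $P_n$ and $Q_n$. For $p=2$ this is the model (1.1).

**Definition 2.2 (Robust test).** A sequence of possibly randomized tests $T_n$ is *$(b_0,b_1)$-robust* if
$$\mathbb P(T_n(W+\Delta_0)=1)+\mathbb P(T_n(Y+\Delta_1)=0)\to0$$
for all symmetric perturbations with $|\Delta_0|\le b_0$ and $|\Delta_1|\le b_1$. The perturbations may depend on $x$, on $W$ and on additional randomness, but not on the internal randomness of the test.

The formula for the threshold involves block tensors. Let $q\ge1$, and let $M=\sum_a z_a^{\otimes p}$ be a finite sum with $z_a\in\mathbb R^q$. For $p=2$ this means that $M$ is a positive semidefinite $q\times q$ matrix. For $\tau\in[q]^n$, define
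$$u(M,\tau)_{i_1\dots i_p}=n^{-p/2}M_{\tau_{i_1}\dots\tau_{i_p}}.$$
For a probability measure $\mu$ on $\mathcal X\times[q]$ with second marginal $\nu$, set
$$m(M,\mu)=\sum_a\Big(\sum_{t,\alpha}t\,z_a(\alpha)\,\mu(t,\alpha)\Big)^p,\qquad r(M,\nu)^2=\sum_{\alpha\in[q]^p}M_\alpha^2\,\nu(\alpha_1)\cdots\nu(\alpha_p).$$
If the pairs $(x_i,\tau_i)$ have empirical measure $\mu$, then
$$\langle u(M,\tau),\theta_x\rangle=\lambda\, m(M,\mu),\qquad |u(M,\tau)|=r(M,\nu). \tag{2.1}$$

**Definition 2.3 (Profile).** A *profile* is a triple $(q,M,\mu)$ as above in which the first marginal of $\mu$ is $\pi$.

Call a probability measure *$n$-point* if its masses are multiples of $1/n$. For an $n$-point $\mu$, fix a deterministic $x\in\mathcal X^n$ whose empirical measure is the first marginal of $\mu$, and define
$$E_n(M,\mu)=\mathbb E\max\big\{\langle u(M,\tau),W\rangle:\ (x_i,\tau_i)_{i\le n}\text{ has empirical measure }\mu\big\}.$$
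Define $E_n^0(M,\nu)$ in the same way, maximizing over all $\tau$ with empirical measure $\nu$.

**Proposition 2.4.** *For fixed $q$ and $M$, there are continuous functions $e(M,\cdot)$ and $e_0(M,\cdot)$ such that $E_n(M,\mu)-e(M,\mu)\to0$ and $E_n^0(M,\nu)-e_0(M,\nu)\to0$, uniformly over $n$-point measures.*

These limits are ground state energies of convex vector spin glasses. Parisi-type formulas for such models are developed in [24], but we do not need them.

### 2.2 Main Result

Define
$$w(\lambda)=\sup_{(q,M,\mu)}\ \frac{\big[\lambda\, m(M,\mu)+e(M,\mu)-e_0(M,\nu)\big]_+}{r(M,\nu)}, \tag{2.2}$$
where the supremum is over all profiles with $r(M,\nu)>0$. For an $n$-point $\nu$, define the *scan statistic*
$$S_{M,\nu}(y)=\max\{\langle u(M,\tau),y\rangle:\ \tau\text{ has empirical measure }\nu\}.$$

**Theorem 2.5.** *For the model in Definition 2.1, the following hold.*

1. *If $b_0+b_1<w(\lambda)$, then thresholding a scan statistic with $q$ and $M$ independent of $n$ gives a $(b_0,b_1)$-robust test.*
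2. *If $b_0+b_1>w(\lambda)$, then there are perturbations with $|\Delta_i|\le b_i$ for which the laws of $W+\Delta_0$ and $Y+\Delta_1$ have total variation distance $o(1)$. In particular, no test is $(b_0,b_1)$-robust.*
3. *Both $\mathcal W_1(P_n,Q_n)$ and $\mathcal W_2(P_n,Q_n)$ converge to $w(\lambda)$.*

Our next result concerns computation. In the *negatively spiked Wishart problem* with parameters $\gamma>1$ and $\beta\in(-1,0)$, one observes $\lceil n/\gamma\rceil$ independent Gaussian vectors in $\mathbb R^n$. Their covariance is either $I$ or $I+\beta xx^T/n$, with $x$ as in Definition 2.1. (On the event of vanishing probability that the latter matrix is not positive definite, use $I$.) The goal is to distinguish the two cases with error $o(1)$.

This problem is conjectured to have no polynomial-time solution, and [2] gives low-degree evidence for the conjecture. We allow algorithms to use real arithmetic, Gaussian sampling and eigendecomposition.

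**Theorem 2.6.** *Let $p=2$.*

1. *If $b_0+b_1<s(\lambda)$, then thresholding the largest eigenvalue gives a $(b_0,b_1)$-robust test.*
2. *If $\lambda>1$, then $w(\lambda)>s(\lambda)$.*
3. *If a polynomial-time $(0,b_1)$-robust test exists for some $b_1>s(\lambda)$, then the negatively spiked Wishart problem can be solved in polynomial time for some $\gamma>1$ and $\beta\in(-1,0)$.*

In the last result, $w$ still denotes the Gaussian threshold (2.2).

**Theorem 2.7.** *Let $p=2$. Replace $W$ by a symmetric matrix whose rescaled entries $\sqrt n\,W_{ij}$, $i\le j$, are i.i.d. copies of $\zeta$, where $\mathbb E\zeta=0$, $\mathbb E\zeta^2=1$ and $\mathbb E|\zeta|^3<\infty$. Let $f$ be a $C^2$ function with bounded $f'$ and $f''$ such that $\mathbb Ef(\zeta)=0$, $\mathbb Ef(\zeta)^2=1$ and $A:=\mathbb Ef'(\zeta)>0$. Set $B=(\mathbb Ef'(\zeta)^2)^{1/2}$.*

1. *A $(b_0,b_1)$-robust test exists whenever $b_0+b_1<w(A\lambda)/B$. In particular, one exists whenever $b_0+b_1<w(\lambda)$.*
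2. *If $\zeta$ is not Gaussian and $w(\lambda)>0$, then $w(A\lambda)/B>w(\lambda)$ for some such $f$.*

**Remark 2.8.** By (2.2), $w$ is convex and nondecreasing in $\lambda$. It is positive exactly when the relative entropy $D_n=D(P_n\|Q_n)$ is of order $n$. Indeed, Talagrand's inequality [27] states that
$$\mathcal W_2(P',Q_n)^2\le\frac4n D(P'\|Q_n)\quad\text{for every probability measure }P'. \tag{2.3}$$
Conversely, $\log(dP_n/dQ_n)$ is $(n\Lambda/2)$-Lipschitz and has nonpositive mean under $Q_n$. Hence $D_n\le(n\Lambda/2)\,\mathcal W_1(P_n,Q_n)$.

## 3 Outline of the Proof - Sharp Threshold

The detailed proofs for this section are in Appendix A. Let $\Theta$ be the convex hull of $\{\theta_x:x\in\mathcal X^n\}$. Permutations of $[n]$ act on tensors by relabeling the indices.

### 3.1 A Convex Transport Potential

The first step restricts the form of the dual solution.

**Proposition 3.1.** *There is a permutation-invariant, lower semicontinuous function $h:\Theta\to\mathbb R\cup\{+\infty\}$, not identically $+\infty$, such that the functions*
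$$\psi(y)=\max_{v\in\Theta}\{\langle v,y\rangle-h(v)\},\qquad \varphi(y)=\max_{v\in\Theta}\{\langle v,y\rangle-h(v)-\tfrac12|v|^2\}$$
*satisfy $\frac12\mathcal W_2(P_n,Q_n)^2\le\mathbb E\varphi(Y)-\mathbb E\psi(W)$.*

### 3.2 Approximation by a Block Tensor

Next we approximate the elements of $\Theta$. Let $\mathcal B_q$ be the convex hull of $\{\lambda z^{\otimes p}:z\in[-K,K]^q\}$.

**Proposition 3.2.** *For every $\delta>0$ there is $q_0$, independent of $n$, with the following property. For every $v\in\Theta$ there are $3\le q\le q_0$, $M\in\mathcal B_q$ and $\tau\in[q]^n$ such that*
$$|v-u(M,\tau)|\le\delta/\sqrt{\log q}.$$

The factor $\sqrt{\log q}$ is essential. It permits a union bound over the $q^n$ partitions.

### 3.3 Comparison of the Two Models

The scan statistics have the following limits.

**Proposition 3.3.** *Fix $q$ and $M$. Uniformly over $n$-point $\nu$,*
$$S_{M,\nu}(W)=e_0(M,\nu)+o_P(1),\qquad S_{M,\nu}(Y)=\max_\mu\{\lambda\, m(M,\mu)+e(M,\mu)\}+o_P(1),$$
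*where the maximum is over probability measures $\mu$ with marginals $\pi$ and $\nu$.*

Proposition 3.2 lets us replace $\varphi$ and $\psi$ by one and the same scan statistic, up to constants. This gives the upper bound.

**Proposition 3.4.** *We have $\limsup_n\mathcal W_2(P_n,Q_n)\le w(\lambda)$.*

### 3.4 Proof of Theorem 2.5

Let $0\le b<w(\lambda)$, and choose a profile whose ratio in (2.2) exceeds $b$. Take $n$-point measures $\nu_n\to\nu$ and write $S=S_{M,\nu_n}$. By (2.1), $S$ is Lipschitz with constant $r+o(1)$, where $r=r(M,\nu)$. By Proposition 3.3 and continuity,
$$S(W)=e_0+o_P(1),\qquad S(Y)\ge\lambda m+e-o_P(1),\qquad \lambda m+e-e_0>rb. \tag{3.1}$$
If $b=b_0+b_1$, then any threshold strictly between $e_0+rb_0$ and $\lambda m+e-rb_1$ gives a robust test. This proves part 1.

By (3.1), any sequence of couplings $(Y,W')$ of $P_n$ and $Q_n$ satisfies $|Y-W'|\ge b$ w.h.p. Hence $\liminf\mathcal W_1\ge w(\lambda)$. In particular $w(\lambda)\le\Lambda$, since $\mathcal W_1\le\mathbb E|\theta_x|\le\Lambda$. Part 3 now follows from Proposition 3.4 and the inequality $\mathcal W_1\le\mathcal W_2$.

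For a $\mathcal W_2$-optimal coupling, part 3 gives
$$\mathbb E\big(|Y-W'|-w(\lambda)\big)^2\le\mathcal W_2^2-2w(\lambda)\mathcal W_1+w(\lambda)^2\to0. \tag{3.2}$$
If $b_0+b_1>w(\lambda)$, then w.h.p. the point $(b_0Y+b_1W')/(b_0+b_1)$ is within $b_0$ of $W'$ and within $b_1$ of $Y$. On this event, let both adversaries move their samples to that point. Otherwise, let them do nothing. This proves part 2. ∎

## 4 Outline of the Proof - Matrix Case

Let $p=2$. The detailed proofs for this section are in Appendix B. We use the following known facts. The GOE satisfies the semicircle law, and its extreme eigenvalues converge to $\pm2$. For a unit vector $v$ independent of $W$, the largest eigenvalue of $W+\lambda vv^T$ converges to $2+s(\lambda)$. If $\lambda>1$, the squared overlap of the top eigenvector with $v$ converges to $1-\lambda^{-2}$ [4]. Part 1 of Theorem 2.6 follows at once by Weyl's inequality.

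### 4.1 Suboptimality of the Largest Eigenvalue

Suppose that a budget of $s(\lambda)$ could turn $Y$ into a GOE matrix. The top eigenvector of $Y$ would then be an approximate top eigenvector of that GOE matrix. All such vectors have asymptotically Gaussian entries, whereas the top eigenvector of $Y$ retains part of the non-Gaussian spike. This contradiction gives part 2 of Theorem 2.6.

### 4.2 Reduction from the Wishart Problem

The adversary can lower the outlier to the spectral edge at cost $s(\lambda)$. It can also mix eigenvectors with nearby eigenvalues at a small additional cost. We show that a matrix obtained in this way can be generated from Wishart samples, without knowledge of $x$.

**Proposition 4.1.** *For every $b>s(\lambda)$, there are $\gamma>1$, $\beta\in(-1,0)$ and a randomized polynomial-time map from Wishart samples to a symmetric matrix $Y'$ with the following properties. In the unspiked case, $Y'$ has law $Q_n$. In the spiked case, $Y'$ can be coupled with $Y\sim P_n$ so that $|Y'-Y|\le b$ w.h.p.*

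Applying a $(0,b)$-robust test to $Y'$ solves the Wishart problem. This proves part 3 of Theorem 2.6.

### 4.3 Entrywise Transformation

For Theorem 2.7, we apply $f$ to the rescaled entries and then use a scan statistic. A Taylor expansion shows that the transformation multiplies the signal by $A$ and the effect of the adversary by at most $B$. A Lindeberg comparison then reduces the problem to Gaussian noise.

## 5 Example: The Rademacher Prior

Let $\pi$ be uniform on $\{\pm1\}$, and set
$$e_*=\lim_n\mathbb E\max_{\sigma\in\{\pm1\}^n}\langle n^{-p/2}\sigma^{\otimes p},W\rangle.$$
The limit exists by Proposition 2.4 and Gaussian concentration.

**Proposition 5.1.** *For every $\lambda>0$,*
$$\lambda-e_*\le w(\lambda)\le\big((\lambda-e_*)^2+4\log2-e_*^2\big)^{1/2}.$$

*Proof.* For the lower bound, take $q=2$, $M=(1,-1)^{\otimes p}$, and the profile in which $\tau$ is determined by $x$. Then $m=r=1$, $e=0$ and $e_0\le e_*$.

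For the upper bound, let $\sigma$ be a maximizer for $W$, with its global sign chosen at random. By symmetry, $\sigma$ is uniform on the cube. Its mutual information with $W$ is at most $n\log2$. Apply (2.3) to the conditional law of $W$ given $\sigma$. This gives $W'\sim Q_n$, independent of $\sigma$, with $\mathbb E|W-W'|^2\le4\log2$. Then $\theta_\sigma+W'\sim P_n$, and
$$\mathbb E|\theta_\sigma+W'-W|^2\le\lambda^2-2\lambda e_*+4\log2+o(1).$$
The claim follows from part 3 of Theorem 2.5. ∎

For $p=2$, the constant $e_*$ is the ground state energy of the Sherrington–Kirkpatrick model, whose numerical value is about $1.5264$ (see [2]). This value gives the following comparison.

| $\lambda$ | PCA threshold $s(\lambda)$ | Bounds on $w(\lambda)$ |
|---|---|---|
| 3 | 1.33 | $[1.47,\ 1.62]$ |
| 5 | 3.20 | $[3.47,\ 3.54]$ |
| 10 | 8.10 | $[8.47,\ 8.50]$ |

The gap $w(\lambda)-s(\lambda)$ tends to $2-e_*\approx0.47$ as $\lambda\to\infty$.

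## 6 Conclusion and Future Works

We proved that detection in the Gaussian spiked model has a sharp breakdown point under perturbations of bounded Frobenius norm, and we identified it by a variational formula. For matrices above the BBP transition, it is strictly larger than the breakdown point of PCA. The optimality of PCA among polynomial-time tests is conditional on the Wishart conjecture. All other results are unconditional.

Several questions remain open. We do not know whether a bounded number of blocks suffices in (2.2). For non-Gaussian noise we have only a lower bound on the breakdown point. The polynomial-time threshold is not determined when the null sample is also corrupted. It would also be interesting to treat odd $p$, where the convexity used in Proposition 2.4 fails, and edge corruptions in the stochastic block model.

## Appendix A. Proof of Main Results - Sharp Threshold

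We repeatedly use Gaussian concentration. If $F$ is $L$-Lipschitz, then
$$\mathbb P(|F(W)-\mathbb EF(W)|>t)\le2\exp(-nt^2/4L^2). \tag{A.1}$$

### A.1 Proof of Proposition 2.4

We treat $E_n$. The case of $E_n^0$ is the same argument with a one-point label set. Constants may depend on $q$, $p$ and $M$.

*Continuity.* Let $\mathcal U$ and $\mathcal U'$ be finite sets of tensors with $|\mathcal U|\le q^n$. Suppose that every element of $\mathcal U$ is within $\varepsilon$ of $\mathcal U'$. The bound on the expected maximum of $q^n$ Gaussian variables gives
$$\mathbb E\max_{u\in\mathcal U}\langle u,W\rangle\le\mathbb E\max_{u\in\mathcal U'}\langle u,W\rangle+2\varepsilon\sqrt{\log q}. \tag{A.2}$$

Let $\mu$ and $\mu'$ be $n$-point measures at $\ell^1$ distance $\eta$. We may choose their label vectors to differ in at most $\eta n$ places. Any $\tau$ admissible for $\mu$ then becomes admissible for $\mu'$ after at most $2\eta n$ changes. These changes move $u(M,\tau)$ by at most $C\sqrt\eta$. By (A.2),
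$$|E_n(M,\mu)-E_n(M,\mu')|\le C\sqrt\eta. \tag{A.3}$$

Deleting a bounded number of sites changes $E_n$ by $o(1)$. This also follows from (A.2): extend the tensors on $n'=n-O(1)$ sites by zeros, and note that the restriction of $W$ is $\sqrt{n'/n}$ times the noise for $n'$ sites.

*Superadditivity.* Set $H_n(\tau)=n\langle u(M,\tau),W\rangle$. Let $R$ be the $q\times q$ matrix of joint empirical frequencies of $(\tau_i,\tau_i')$. Then
$$\mathbb EH_n(\tau)H_n(\tau')=2n\Phi(R),\qquad\Phi(R)=\sum_{a,b}(z_a^TRz_b)^p.$$
The function $\Phi$ is convex because $p$ is even.

Suppose that $\mu$ is both $n_1$-point and $n_2$-point, and let $n=n_1+n_2$. Restrict $H_n$ to configurations that have empirical measure $\mu$ on each of the two groups of sites. Compare it with the sum $H_{n_1}+H_{n_2}$ of independent processes. The covariance of this sum is
$$2n_1\Phi(R_1)+2n_2\Phi(R_2)\ge2n\Phi(R).$$
Equality holds when $\tau=\tau'$, since then $R_1=R_2=\operatorname{diag}(\nu)$. Slepian's inequality therefore gives
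$$nE_n(M,\mu)\ge n_1E_{n_1}(M,\mu)+n_2E_{n_2}(M,\mu).$$

*Conclusion.* By (A.2), $E_n$ is bounded. For rational $\mu$, Fekete's lemma gives a limit $e(M,\mu)$ along the multiples of a common denominator. If $\mu_n$ are $n$-point measures within distance $\eta$ of $\mu$, then deleting boundedly many sites and applying (A.3) gives
$$\limsup_n|E_n(M,\mu_n)-e(M,\mu)|\le C\sqrt\eta.$$
Thus $e(M,\cdot)$ is Hölder continuous on rational measures and extends continuously to the simplex. The convergence is uniform by compactness. ∎

### A.2 Proof of Proposition 3.1

The statement is invariant under a common rescaling of $W$ and $\Theta$. We may therefore assume that $Q=Q_n$ is the standard Gaussian measure, in dimension $N$ say. Write $P=P_n$. The value of $n$ is fixed throughout.

For $a>0$, let $\mathcal C_a$ be the class of permutation-invariant convex functions $f$ such that
$$f(y+d)-f(y)\le a\max_{v\in\Theta}\langle v,d\rangle\quad\text{for all }y,d.$$
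These functions are uniformly Lipschitz, and $\mathcal C_a+\mathcal C_b\subset\mathcal C_{a+b}$. The log-likelihood ratio
$$\ell(y)=\log\frac{dP}{dQ}(y)=\log\mathbb E_x\exp\big(\langle\theta_x,y\rangle-\tfrac12|\theta_x|^2\big)$$
belongs to $\mathcal C_1$.

*Step 1: an invariant class.* Fix $\rho\in(0,1)$ and set $\kappa=1-\rho^2$. Define $\mathcal MF(y)=\mathbb EF(\rho y+\sqrt\kappa Z)$.

If $f\in\mathcal C_a$, then both $\log\mathcal Me^{f}$ and $-\log\mathcal Me^{-f}$ belong to $\mathcal C_{\rho a}$. The increment bound and the invariance are immediate. The first function is convex by Hölder's inequality. The second is convex by Prékopa's theorem, which states that marginals of log-concave functions are log-concave.

Take $a=\rho/\kappa$, so that $\rho(1+\rho a)=a$. For $f\in\mathcal C_a$, set
$$g_f=-\log\mathcal Me^{-f},\qquad\hat f=\log\mathcal Me^{\ell+g_f},\qquad J(f)=\int g_f\,dP-\int f\,dQ.$$
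Then $\hat f\in\mathcal C_a$. Adding a constant to $f$ does not change $J(f)$. By the Arzelà–Ascoli theorem and dominated convergence, $J$ has a maximizer $f$ in $\mathcal C_a$ with $f(0)=0$.

*Step 2: a coupling.* Let $\mathcal R$ be the law of $(Z,\rho Z+\sqrt\kappa Z')$, where $Z'$ is an independent copy of $Z$. This law is symmetric in its two coordinates. Define
$$\Gamma(dy,dy')=e^{\ell(y)+g_f(y)-f(y')}\,\mathcal R(dy,dy').$$
The marginals of $\Gamma$ are $P$ and $e^{\hat f-f}Q$. We have
$$g_{\hat f}(y)-g_f(y)=-\log\mathbb E_\Gamma\big[e^{f(y')-\hat f(y')}\,\big|\,y\big].$$
By Jensen's inequality, $\int(g_{\hat f}-g_f)\,dP\ge-\log\mathbb E_\Gamma e^{f(y')-\hat f(y')}=0$. Hence
$$J(\hat f)-J(f)\ge\int(f-\hat f)\,dQ=D\big(Q\,\|\,e^{\hat f-f}Q\big).$$
Since $f$ is a maximizer, this relative entropy vanishes. Thus $\Gamma$ couples $P$ and $Q$.

The density of $\mathcal R$ with respect to $Q\otimes Q$ is $\kappa^{-N/2}\exp\big(-|y'-\rho y|^2/2\kappa+|y'|^2/2\big)$. The inequality $D(\Gamma\|P\otimes Q)\ge0$ therefore reads
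$$\tfrac12\mathbb E_\Gamma|y'-\rho y|^2\le\kappa J(f)+\tfrac12N\kappa(1-\log\kappa).$$
Letting $\rho\to1$, we obtain
$$\tfrac12\mathcal W_2(P,Q)^2\le\liminf_{\rho\to1}\kappa J(f). \tag{A.4}$$

*Step 3: the limit.* The functions $\psi_\rho=\kappa f$ belong to $\mathcal C_\rho$ and vanish at $0$. Along a subsequence, they converge locally uniformly to some $\psi\in\mathcal C_1$. A Gaussian change of mean and Jensen's inequality give, for every $d$,
$$\kappa g_f(y)\le\mathbb E\psi_\rho(\rho y-d+\sqrt\kappa Z)+\tfrac12|d|^2.$$
Therefore
$$\limsup\kappa g_f(y)\le\varphi(y):=\inf_d\{\psi(y-d)+\tfrac12|d|^2\}.$$
The choice $d=0$ also gives $\kappa g_f(y)\le C(1+|y|)$. By (A.4), the reverse Fatou lemma and dominated convergence,
$$\tfrac12\mathcal W_2(P,Q)^2\le\int\varphi\,dP-\int\psi\,dQ.$$

Let $h$ be the Legendre transform of $\psi$. It is permutation-invariant, and it is infinite outside $\Theta$ because $\psi\in\mathcal C_1$. The Legendre transform of $\varphi$ is $h+\frac12|\cdot|^2$. This gives the stated formulas for $\psi$ and $\varphi$. ∎

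### A.3 Proof of Proposition 3.2

View $v\in\Theta$ as an $n\times n^{p-1}$ matrix $X$ with singular values $\sigma_1\ge\sigma_2\ge\cdots$, extended by zeros. Each $\theta_x$ has nuclear norm at most $\Lambda$ and rows of norm at most $\Lambda/\sqrt n$. By convexity, the same holds for $X$.

Let $X_k$ be obtained by projecting the rows of $X$ onto the top $k$ right singular vectors. Then
$$|X-X_k|^2=\sum_{j>k}\sigma_j^2\le\Lambda\sigma_k.$$
The rows of $X_k$ lie in a ball of radius $\Lambda/\sqrt n$ and dimension at most $k$. Cover this ball by $q=(3k)^k$ balls of radius $\Lambda/(k\sqrt n)$, and let $\tau_i$ be the index of a ball containing row $i$.

Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ that averages over the classes of $\tau$. Then $|X-\Pi X|\le\sqrt{\Lambda\sigma_k}+\Lambda/k$. Since $v$ is symmetric, applying $\Pi$ to one index at a time gives $|v-\Pi^{\otimes p}v|\le p\,|X-\Pi X|$. Hence
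$$|v-\Pi^{\otimes p}v|^2\log q\le2p^2\big(\Lambda\sigma_k+\Lambda^2k^{-2}\big)\,k\log(3k). \tag{A.5}$$

Choose $k_0$ so that the term containing $k^{-2}$ is at most $\delta^2/2$ for all $k\ge k_0$. We have $\sum_k\sigma_k\le\Lambda$, whereas $\sum_k1/(k\log 3k)$ diverges. There is therefore $k_1$, depending only on $\delta$, $p$ and $\Lambda$, such that some $k\in[k_0,k_1]$ satisfies
$$\sigma_k\,k\log(3k)\le\delta^2/(4p^2\Lambda).$$
For this $k$, the right side of (A.5) is at most $\delta^2$.

Finally, $\Pi^{\otimes p}v$ is a convex combination of tensors $\lambda n^{-p/2}(\Pi x)^{\otimes p}$. Each $\Pi x$ is constant on the classes of $\tau$ and has entries in $[-K,K]$. Thus $\Pi^{\otimes p}v=u(M,\tau)$ for some $M\in\mathcal B_q$. ∎

### A.4 Proof of Proposition 3.3

Condition on $x$, and let $\pi_n$ be its empirical measure. By (2.1),
$$S_{M,\nu}(Y)=\max_\mu\Big\{\lambda\, m(M,\mu)+\max_{\tau}\langle u(M,\tau),W\rangle\Big\}.$$
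Here $\mu$ ranges over $n$-point measures with marginals $\pi_n$ and $\nu$, and $\tau$ ranges over configurations admissible for $\mu$.

There are polynomially many $n$-point measures. By (A.1), a union bound and Proposition 2.4, all the inner maxima simultaneously equal $e(M,\mu)+o_P(1)$.

It remains to compare this set of measures with the set of all measures having marginals $\pi$ and $\nu$. The first marginal can be changed between $\pi$ and $\pi_n$, with the second fixed, by moving mass $o_P(1)$. A measure with $n$-point marginals can be rounded to an $n$-point measure with the same marginals, with each mass changing by at most $1/n$. This is the integrality of the transportation polytope. The two sets therefore have Hausdorff distance $o_P(1)$, uniformly in $\nu$.

Uniform continuity of $m$ and $e$ proves the formula for $Y$. The formula for $W$ follows from the same concentration argument. ∎

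### A.5 Proof of Proposition 3.4

Let $h$, $\psi$ and $\varphi$ be as in Proposition 3.1. Fix $\delta\in(0,1)$. In this proof, $C$ depends only on $\Lambda$.

*Step 1: removing the expectations.* Both $\psi$ and $\varphi$ are $\Lambda$-Lipschitz. The entries of any $v\in\Theta$ are bounded by $\Lambda n^{-p/2}$. Changing one coordinate of $x$ changes at most $pn^{p-1}$ entries of $\theta_x$, so it changes $\varphi(\theta_x+W)$ by at most $2p\Lambda^2/n$.

By (A.1) and the Efron–Stein inequality, $\psi(W)$ and $\varphi(Y)$ have variance $O(1/n)$. With $Y=\theta_x+W$, it follows that w.h.p.
$$\tfrac12\mathcal W_2(P_n,Q_n)^2\le\varphi(Y)-\psi(W)+\delta. \tag{A.6}$$

*Step 2: uniform concentration of the remainder.* Take $q_0$ from Proposition 3.2. For $3\le q\le q_0$, set $\varepsilon_q=\delta/\sqrt{\log q}\le\delta$. Fix a finite $\varepsilon_q$-net $\mathcal N_q\subset\mathcal B_q$ for $\|\cdot\|_\infty$.

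Since $|u(M,\tau)-u(M',\tau)|\le\|M-M'\|_\infty$, every $v\in\Theta$ lies within $2\varepsilon_q$ of some $u(M,\tau)$ with $q\le q_0$ and $M\in\mathcal N_q$. For each such triple, write $u=u(M,\tau)$ and define
$$F_{q,M,\tau}(y)=\sup\{\langle v-u,y\rangle-h(v):\ v\in\Theta,\ |v-u|\le2\varepsilon_q\}.$$
Discard the triples for which this function is identically $-\infty$. The remaining functions are finite and $2\varepsilon_q$-Lipschitz.

The function $h$, the set $\Theta$ and the law of $W$ are permutation-invariant. Hence both the decision to discard a triple and the mean $\mathbb EF_{q,M,\tau}(W)$ depend on $\tau$ only through its empirical measure $\nu$. Denote this mean by $a(q,M,\nu)$. By (A.1),
$$\mathbb P\big(|F_{q,M,\tau}(W)-a(q,M,\nu)|>5\delta\big)\le2q^{-25n/16}.$$
There are at most $|\mathcal N_q|\,q^n$ triples for each $q$. Thus, w.h.p., all remaining triples satisfy
$$|F_{q,M,\tau}(W)-a(q,M,\nu)|\le5\delta. \tag{A.7}$$

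*Step 3: cancellation.* Let $v$ attain the maximum in $\varphi(Y)$. Choose $u=u(M,\tau)$ within $2\varepsilon_q$ of $v$, and let $\nu$ be the empirical measure of $\tau$. This triple was not discarded, because $h(v)<\infty$. Write $a=a(q,M,\nu)$ and $r=r(M,\nu)=|u|$. By (A.7),
$$
\begin{aligned}
\varphi(Y)&=\langle u,Y\rangle+\big(\langle v-u,W\rangle-h(v)\big)+\langle v-u,\theta_x\rangle-\tfrac12|v|^2\\
&\le S_{M,\nu}(Y)+a-\tfrac12r^2+C\delta.
\end{aligned}
$$
Next let $\tau'$ attain the maximum in $S_{M,\nu}(W)$. It has the same empirical measure as $\tau$, so
$$\psi(W)\ge\langle u(M,\tau'),W\rangle+F_{q,M,\tau'}(W)\ge S_{M,\nu}(W)+a-5\delta.$$
The constant $a$ cancels when we subtract these bounds.

Proposition 3.3 applies simultaneously to the finitely many pairs $(q,M)$. Together with (2.2), it gives
$$S_{M,\nu}(Y)-S_{M,\nu}(W)\le w(\lambda)\,r+o_P(1).$$
If $r=0$, the left side vanishes, so the inequality holds in that case too. Combining these estimates with (A.6), we find that for all large $n$,
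$$\tfrac12\mathcal W_2(P_n,Q_n)^2\le\sup_{r\ge0}\big\{w(\lambda)r-\tfrac12r^2\big\}+C\delta=\tfrac12w(\lambda)^2+C\delta.$$
Since $\delta$ is arbitrary, the proposition follows. ∎

## Appendix B. Proof of Main Results - Matrix Case

Throughout this appendix, $p=2$ and $\hat x=x/|x|$. We ignore the exponentially unlikely event $x=0$. Eigenvalues $\lambda_i(\cdot)$ are listed in decreasing order.

### B.1 Proof of Theorem 2.6, Part 2

Suppose that $\lambda>1$ and $w(\lambda)\le s(\lambda)$. By (3.2), there is a coupling of $Y$ with a GOE matrix $W'$ such that $|Y-W'|\le s(\lambda)+o_P(1)$. Let $v$ be the top unit eigenvector of $Y$, with its sign chosen so that $\langle v,\hat x\rangle\ge0$. Then
$$\langle v,W'v\rangle\ge2-o_P(1).$$

Fix $\varepsilon\in(0,1)$, and let $V$ be the span of the top $k=\lfloor\varepsilon n\rfloor$ eigenvectors of $W'$. We have $\lambda_1(W')\to2$, while $\lambda_{k+1}(W')$ converges to a number less than $2$. Hence $\operatorname{dist}(v,V)=o_P(1)$.

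Fix $t\ne0$ and set $F(y)=n^{-1}\sum_j\exp(\mathrm i t\sqrt n\,y_j)$. This function is $|t|$-Lipschitz, and its mean on the unit sphere tends to $e^{-t^2/2}$. By concentration on the sphere, it deviates from its mean by more than $\eta$ with probability at most $C\exp(-cn\eta^2/t^2)$.

The subspace $V$ is uniformly distributed, and its unit sphere has an $\eta$-net of size at most $(3/\eta)^k$. If $\varepsilon$ is small in terms of $\eta$ and $t$, a union bound shows that w.h.p. every unit vector $y\in V$ satisfies
$$|F(y)-e^{-t^2/2}|\le(2+|t|)\eta.$$
Since $\eta$ is arbitrary, $F(v)\to e^{-t^2/2}$ in probability.

On the other hand, write $v=\alpha_n\hat x+\sqrt{1-\alpha_n^2}\,g$ with $g$ a unit vector orthogonal to $x$. Then $\alpha_n\to\alpha=\sqrt{1-\lambda^{-2}}>0$. By orthogonal invariance, $g$ is uniform on the unit sphere of $x^\perp$ given $x$. We may thus couple $g$ to be within $o_P(1)$ of $n^{-1/2}$ times a standard Gaussian vector independent of $x$.

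By the law of large numbers,
$$F(v)\to\hat\pi(\alpha t)\,e^{-(1-\alpha^2)t^2/2},$$
where $\hat\pi$ is the characteristic function of $\pi$. Comparing the two limits for all $t$ shows that $\pi$ is Gaussian. This contradicts the finiteness of its support. ∎

### B.2 Proof of Proposition 4.1

Let $L\ge2$ be an integer and $\delta>0$, both to be chosen. Set $\gamma=L/(L-1)$ and $k=\lfloor n/L\rfloor$, so that there are $n-k$ samples. Let $X$ be the matrix with the samples as columns. Let $V$ be the orthogonal complement of their span, which has dimension $k$.

In the spiked case, $|X^T\hat x|^2/n\to(1+\beta)/\gamma$. The least singular value of $X$ is at least that of $(I-\hat x\hat x^T)X$. The latter is a standard Gaussian matrix of size $(n-1)\times(n-k)$ in a suitable basis. Its least singular value is $\sqrt n-\sqrt{n-k}+o_P(\sqrt n)$ [9], and hence is at least $\sqrt n/(3L)$ w.h.p. Therefore, w.h.p.,
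$$\operatorname{dist}(\hat x,V)\le\frac{|X^T\hat x|}{\sigma_{\min}(X)}\le3L\sqrt{1+\beta}\le\delta, \tag{B.1}$$
provided that $\beta$ is chosen close enough to $-1$.

*The map.* Sample an independent GOE matrix $\widetilde W$, and let $D$ be the diagonal matrix of its ordered eigenvalues. Compute the ordered eigendecomposition
$$\widetilde W+\lambda e_1e_1^T=U\widetilde DU^T,$$
and set $\tilde a=U^Te_1$.

Split $[n]$ into consecutive intervals $I_1,\dots,I_L$, each of size $k$ or $k+1$. Let $i(j,l)$ be the $l$-th element of $I_j$. Let $V_0$ be the span of the orthonormal vectors
$$\sum_{j=1}^L|\tilde a_{I_j}|\,e_{i(j,l)},\qquad l=1,\dots,k.$$
Every unit vector in $V_0$ has the same norm as $\tilde a$ on each $I_j$. Sample $O$ uniformly among the orthogonal matrices with $OV_0=V$, and output $Y'=ODO^T$.

In the unspiked case, $V$ is uniform and independent of $\widetilde W$. Thus $O$ is Haar distributed and independent of $D$, and $Y'$ is a GOE matrix.

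*The coupling.* In the spiked case, set $a=O^T\hat x$, and let $a'$ be the normalized projection of $a$ onto $V_0$. By (B.1), $|a-a'|\le\sqrt2\,\delta$ w.h.p. Let $R_1$ be the plane rotation taking $a$ to $a'$, so that $|R_1-I|\le2\delta$ w.h.p.

Let $R_2$ be block diagonal, with $j$-th block a reflection (or the identity) taking $a'_{I_j}$ to $\tilde a_{I_j}$. Set $R=R_2R_1$ and $G=OR^TU^T$. Then $Ra=\tilde a$ and $Ge_1=\hat x$.

Given $x$ and $\widetilde W$, the law of $O$ is invariant under left multiplication by orthogonal matrices that fix $\hat x$. Such a multiplication changes neither $a$ nor $R$. Hence $G$ is conditionally uniform among the orthogonal matrices taking $e_1$ to $\hat x$.

It follows that $W=G\widetilde WG^T$ is a GOE matrix independent of $x$. The matrix $Y=W+\lambda xx^T/n$ has law $P_n$, and it is within $o_P(1)$ of
$$W+\lambda\hat x\hat x^T=OR^T\widetilde DRO^T.$$
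Consequently,
$$|Y-Y'|\le|\widetilde D-D|+|R_2^TDR_2-D|+|R_1^TDR_1-D|+o_P(1). \tag{B.2}$$

*The cost.* By interlacing,
$$0\le\widetilde D_{ii}-D_{ii}\le D_{i-1,i-1}-D_{ii}\quad(i\ge2).$$
The largest gap of $D$ tends to zero, and the sum of the gaps tends to $4$. Since $\widetilde D_{11}-D_{11}\to s(\lambda)$, the first term in (B.2) tends to $s(\lambda)$.

Let $\eta_j$ be the difference between the largest and smallest diagonal entries of $D$ on $I_j$. By the semicircle law and the convergence of the edges, w.h.p. $\sum_j\eta_j\le5$ and $\max_j\eta_j\le\eta(L)$, where $\eta(L)\to0$ as $L\to\infty$.

A reflection is at Frobenius distance $2$ from the identity. Subtracting a scalar from $D$ on each block, we find that the second term in (B.2) is at most
$$4\Big(\sum_j\eta_j^2\Big)^{1/2}\le4\sqrt{5\eta(L)}.$$
The third term is at most $2\|D\|\,|R_1-I|\le12\delta$ w.h.p. Choosing $L$ large and $\delta$ small, and then $\beta$ as in (B.1), gives $|Y-Y'|\le b$ w.h.p. ∎

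### B.3 Proof of Theorem 2.7

*Part 1.* Define $\mathcal F(y)_{ij}=n^{-1/2}f(\sqrt n\,y_{ij})$ and $f'_{ij}=f'(\sqrt n\,W_{ij})$. Choose a profile whose ratio in (2.2), at signal strength $A\lambda$, exceeds $B(b_0+b_1)$. Let $S$ and $r$ be as in Section 3.4. The tensors $u=u(M,\tau)$ in the definition of $S$ have entries of order $1/n$.

As in [25, 19], we expand the transformation around the noise and replace $f'_{ij}$ by its mean in the signal term. For every symmetric $E$,
$$\langle u,\mathcal F(W+E)\rangle=\langle u,\mathcal F(W)\rangle+\sum_{i,j}u_{ij}f'_{ij}E_{ij}+O(n^{-1/2}|E|^2). \tag{B.3}$$
Uniformly in $\tau$, we also have
$$\sum_{i,j}u_{ij}f'_{ij}(\theta_x)_{ij}=A\langle u,\theta_x\rangle+o_P(1),\qquad\sum_{i,j}u_{ij}^2(f'_{ij})^2=B^2r^2+o_P(1).$$
Indeed, given $x$, each sum has $O(n^2)$ independent terms of size $O(n^{-2})$. Hoeffding's inequality bounds the probability of a fixed deviation by $2e^{-cn^2}$, and there are at most $q^n$ choices of $\tau$.

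Apply (B.3) with $E=\chi\theta_x+\Delta$, where $\chi\in\{0,1\}$. The Cauchy–Schwarz inequality gives, uniformly over bounded $\Delta$,
$$\big|S(\mathcal F(W+\chi\theta_x+\Delta))-S(\mathcal F(W)+\chi A\theta_x)\big|\le Br|\Delta|+o_P(1). \tag{B.4}$$

We now replace $\mathcal F(W)$ by a GOE matrix, conditionally on $x$. The diagonals affect $S$ by $O_P(n^{-1/2})$ and may be set to zero. For $t>0$, the function
$$S_t(y)=\frac1{tn}\log\sum_\tau\exp\big(tn\langle u(M,\tau),y\rangle\big)$$
is within $(\log q)/t$ of $S$. Its third derivative in any single entry is $O(t^2/n)$.

The off-diagonal entries of $\mathcal F(W)$ have the same mean and variance as those of the GOE, and their third absolute moments are $O(n^{-3/2})$. Replacing them one at a time changes the conditional mean of $S_t$ by $O(t^2n^{-1/2})$. We let $n\to\infty$ and then $t\to\infty$. By the Efron–Stein inequality, the conditional variance of $S$ is $O(1/n)$ in both ensembles.

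Thus (3.1), at signal strength $A\lambda$, holds for $S(\mathcal F(W))$ and $S(\mathcal F(W)+A\theta_x)$. By (B.4), thresholding $S\circ\mathcal F$ is $(b_0,b_1)$-robust. The choice $f(y)=y$ gives the last statement of part 1.

*Part 2.* We first find $\lambda_0>0$ with $w(\lambda_0)=0$. Let $\lambda_0<K^{-2}$, and let $x'$ be an independent copy of $x$. In the Gaussian model at strength $\lambda_0$, the second moment of the likelihood ratio is
$$\mathbb E\exp\big(\lambda_0^2\langle x,x'\rangle^2/2n\big)\le(1-\lambda_0^2K^4)^{-1/2}.$$
The inequality holds because $\langle x,x'\rangle/\sqrt n$ is sub-Gaussian with variance proxy $K^4$. The relative entropy is therefore bounded, and $w(\lambda_0)=0$ by (2.3).

Since $w(\lambda)>0$, we have $\lambda>\lambda_0$. Convexity of $w$ gives, for $A\ge1$,
$$\frac{w(A\lambda)}{A}\ge w(\lambda)\,\frac{\lambda-\lambda_0/A}{\lambda-\lambda_0}. \tag{B.5}$$

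Suppose that $\mathbb E\phi'(\zeta)=\mathbb E\zeta\phi(\zeta)$ for all functions $\phi(y)=\sin ty$ and $\phi(y)=\cos ty$. The characteristic function of $\zeta$ would then solve $\Psi'(t)=-t\Psi(t)$, so $\zeta$ would be Gaussian. Hence, after a change of sign if necessary, one of these functions satisfies
$$c:=\mathbb E\phi'(\zeta)-\mathbb E\zeta\phi(\zeta)>0.$$

For small $\varepsilon>0$, let $f$ be the positive multiple of $y+\varepsilon(\phi(y)-\mathbb E\phi(\zeta))$ with $\mathbb Ef(\zeta)^2=1$. Then
$$A=1+c\varepsilon+O(\varepsilon^2),\qquad B^2=A^2+O(\varepsilon^2).$$
By (B.5),
$$\frac{w(A\lambda)}{B}\ge w(\lambda)\Big(1+\frac{c\lambda_0}{\lambda-\lambda_0}\,\varepsilon-O(\varepsilon^2)\Big),$$
which exceeds $w(\lambda)$ for small $\varepsilon$. ∎
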